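\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A constrained optimization problem]{A constrained optimization problem for\\ the Fourier transform: Large and small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Is the ratio $\|\widehat f\|_q/|E|^{1/p}$, taken over $|f|\le 1_E$, maximized by indicator functions of ellipsoids? This was known for $q$ close to an even integer $m\ge4$. We show that the answer is yes, with a stability estimate, for every $q$ above a threshold that does not depend on the dimension. We also show that the answer is no when $d\ge2$ and $2<q<2+\frac2{d+1}$.
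\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $f:\R^d\to\C$ write $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. Let $q>2$ and let $p=q'$ be the conjugate exponent. Beckner \cite{beckner} found the best constant in the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\|\widehat f\|_q\le \mathbf C_q^d\|f\|_p,\qquad \mathbf C_q=p^{1/2p}q^{-1/2q}.
\end{equation}
By a theorem of Lieb \cite{lieb}, the maximizers form the set $\mathfrak G$ of Gaussians $c\exp(-x\cdot Ax+v\cdot x)$, where $A$ is real and positive definite, $v\in\C^d$ and $c\in\C$. Christ \cite{c1} proved a quantitative form of this uniqueness.

Christ \cite{c2} and Maldague \cite{mal} studied the constrained problems
\[
\mathbf A_{q,d}:=\sup_E\frac{\|\widehat{1_E}\|_q}{|E|^{1/p}},\qquad
\mathbf B_{q,d}:=\sup_E\sup_{|f|\le 1_E}\frac{\|\widehat f\|_q}{|E|^{1/p}},
\]
where $0<|E|<\infty$. When $q$ is an even integer, the Riesz--Sobolev inequality shows that ellipsoids are maximizers. Christ proved that they remain the only maximizers for $\mathbf A_{q,d}$ when $q$ lies in a small neighborhood of some $m\in\{4,6,8,\dots\}$. Maldague proved the corresponding result for $\mathbf B_{q,d}$, with a stability estimate. The neighborhoods depend on $m$ and $d$. Christ also showed that ellipsoids are \emph{local} maximizers among sets once $q$ exceeds a threshold depending on $d$, and he asked whether they are maximizers for all $q>2$.

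We use the notation of \cite{mal}. Let $\B$ be the unit ball, $\mathfrak E$ the set of ellipsoids, and $\mathfrak L$ the set of real affine functions. Put
\[
\dist(E,\mathfrak E):=\inf_{\mathcal E\in\mathfrak E,\ |\mathcal E|=|E|}\frac{|\mathcal E\Delta E|}{|E|},\qquad
\dist_E(e^{ig},\mathfrak L):=\inf_{L\in\mathfrak L}\|e^{ig}-e^{iL}\|_{L^2(E)}.
\]

\begin{theorem}\label{main}
There are absolute constants $Q<\infty$ and $c>0$ such that the following holds for every $d\ge1$ and every real $q\ge Q$. Let $0<|E|<\infty$, and let $f,g$ be real-valued with $0\le f\le1$. Firstly, $\|\widehat{fe^{ig}1_E}\|_q=\mathbf B_{q,d}|E|^{1/p}$ if and only if $fe^{ig}1_E=e^{iL}1_{\mathcal E}$ for some $L\in\mathfrak L$ and some $\mathcal E\in\mathfrak E$ with $|\mathcal E\Delta E|=0$. Secondly, if $|E|=1$, then
\begin{equation}\label{stab}
\|\widehat{fe^{ig}1_E}\|_q^q\le \mathbf B_{q,d}^q\Big(1-\frac c{q^2}\Big[\|f-1\|_{L^1(E)}+\dist_E(e^{ig},\mathfrak L)^2+\dist(E,\mathfrak E)^2\Big]\Big).
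\end{equation}
\end{theorem}

Thus the conclusions of \cite[Theorem 1.1]{mal} hold on a half-line of exponents. Neither the half-line nor the relative stability constant depends on $d$.

\begin{corollary}
If $d\ge1$ and $q\ge Q$, then $\mathbf A_{q,d}=\mathbf B_{q,d}=\|\widehat{1_\B}\|_q/|\B|^{1/p}$.
\end{corollary}

Some lower bound on $q$ is necessary: Christ's question has a negative answer in every dimension $d\ge2$.

\begin{theorem}\label{fail}
Let $d\ge2$ and $2<q<2+\frac2{d+1}$. There are smooth, origin-symmetric convex bodies $E$, arbitrarily close to $\B$ in the $C^\infty$ topology, with $|E|=|\B|$ and $\|\widehat{1_E}\|_q>\|\widehat{1_\B}\|_q$. In particular, $\mathbf B_{q,d}\ge\mathbf A_{q,d}>\|\widehat{1_\B}\|_q/|\B|^{1/p}$.
\end{theorem}

We do not decide the exponents below $Q$ that are covered neither by Theorem \ref{fail} nor by \cite{mal}. In particular, intervals may be maximizers for all $q>2$ when $d=1$. The constant $Q$ is effective, but we have not computed it.

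The proof of Theorem \ref{main} uses Christ's sharpened Hausdorff--Young inequality \cite{c1} with a constant that is independent of the dimension. We prove that version here.

\begin{theorem}\label{HYstab}
For each compact $\Lambda\subset(2,\infty)$ there is $c_\Lambda>0$ such that for all $d\ge1$, all $r\in\Lambda$, and all $g:\R^d\to\C$ with $\|g\|_{r'}=1$,
\[
\|\widehat g\|_r\le \mathbf C_r^d\Big(1-c_\Lambda\inf_{G\in\mathfrak G}\|g-G\|_{r'}^2\Big).
\]
\end{theorem}

Theorem \ref{HYstab} is proved in \S\ref{secHY}. The local part follows the scheme of \cite{c1}. The global part combines the Gaussian localization argument of Qiu and Xiong \cite{QX}, run as a stochastic process in the manner of Eldan \cite{eldan}, with a stopping time. The idea of stopping a monotone flow when it enters a neighborhood of the maximizers is taken from Christ \cite{c3} and from Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

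The approach to Theorem \ref{main} is as follows. Write $q=nr$ with $n$ an odd integer and $6\le r\le7$. In \S\ref{secball} we show that the convolution power $1_\B^{*n}$ is within $O(1/q)$ of a Gaussian, uniformly in $d$. By rearrangement, $n$-fold convolutions of a near-extremizer then nearly attain equality in \eqref{HY} at the exponent $r$. In \S\ref{secnear} we apply Theorem \ref{HYstab} to them and extract an $n$th root, which places the near-extremizer close to $1_\B$. In \S\ref{sectaylor} we finish with a Taylor expansion about $1_\B$, as in \cite{c2,mal}, but with errors that are uniform in $d$. No compactness theorem for maximizing sequences is needed. Theorem \ref{fail} is proved in \S\ref{secfail}.

From now on we drop the factor $2\pi$ and write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. This does not affect the ratios under consideration. We write $s=r'$, and $\mathbf C=(2\pi)^{d/r}\mathbf C_r^d$ for the resulting norm of the Fourier transform from $L^s$ to $L^r$.

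\section{Dimension-free stability for the Hausdorff--Young inequality.}\label{secHY}

In this section $r\in\Lambda$, and constants depend only on $\Lambda$. For $\|G\|_s=1$ let $G^\sharp=|G|^{s-2}\overline G$. The uniform convexity inequality $\|a+b\|_s^2+(s-1)\|a-b\|_s^2\le2\|a\|_s^2+2\|b\|_s^2$ of \cite{BCL} gives
\begin{equation}\label{uc}
(s-1)\|g-G\|_s^2\le4\Big(1-\Re\int gG^\sharp\Big)\qquad\text{if }\|g\|_s=\|G\|_s=1.
\end{equation}
On the unit sphere of $L^s$ define the continuous functions
\[
\delta(g)=1-\mathbf C^{-s}\|\widehat g\|_r^s,\qquad \Theta(g)=1-\sup_{G\in\mathfrak G,\ \|G\|_s=1}\Re\int gG^\sharp .
\]
By \eqref{uc}, Theorem \ref{HYstab} will follow from the inequality $\delta\ge c\,\Theta$.

Let $\gamma=(2\pi)^{-d/2s}e^{-|x|^2/2s}$, so that $\gamma^s\,dx$ is the standard Gaussian measure. Mehler's formula reads
\[
\widehat{\gamma\psi}(\xi)=\widehat\gamma(\xi)\,(T\psi)(\sqrt{rs}\,\xi),
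\]
where $T$ multiplies the $k$th Hermite component by $(-i)^k(s-1)^{k/2}$. If the norms of $\psi$ and $T\psi$ are taken in Gaussian measure, then
\begin{equation}\label{mehler}
\|\widehat{\gamma\psi}\|_r=\mathbf C\|T\psi\|_r,\qquad \|T\psi\|_r\le\|\psi\|_s,\qquad \E\,T\psi=\E\,\psi .
\end{equation}

\begin{lemma}\label{local}
There are $\Theta_0,c>0$ such that $\delta(g)\ge c\,\Theta(g)$ whenever $\Theta(g)\le\Theta_0$.
\end{lemma}

\begin{proof}
The functions $G^\sharp$ tend weakly to zero when the parameters of $G$ leave compact sets. Hence the supremum defining $\Theta=\Theta(g)$ is attained, and after a symmetry of \eqref{HY} it is attained at $\gamma$. Write $g=(1-\Theta)\gamma(1+\psi)$. Differentiating in the parameters of $G$ shows that, in Gaussian measure,
\begin{equation}\label{orth}
\Re\psi\perp\{\text{polynomials of degree}\le2\},\qquad \Im\psi\perp\{\text{polynomials of degree}\le1\}.
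\end{equation}
Also $\|1+\psi\|_s=(1-\Theta)^{-1}$, and $\|\psi\|_s\le C\Theta^{1/2}$ by \eqref{uc}. It suffices to find $\theta<1$ with
\begin{equation}\label{goal}
\|1+T\psi\|_r^2-1\le\theta\big(\|1+\psi\|_s^2-1\big),
\end{equation}
since then $(1-\delta(g))^{2/s}\le1-(1-\theta)\Theta$.

Let $\mathcal Q_t(u)=\E[(t-1)(\Re u)^2+(\Im u)^2]$. We have $(r-1)(s-1)=1$. Checking one Hermite component at a time, we find that
\begin{equation}\label{gap}
\mathcal Q_r(Tu)\le(s-1)^2\mathcal Q_s(u)\qquad\text{if $u\in L^2$ satisfies \eqref{orth}.}
\end{equation}
Fix a small $\tau>0$ and split $\psi=u+v$ with $u=\psi1_{|\psi|\le\tau}$. Put $e=\|u\|_2^2+\|v\|_s^s$, so that $e\le\|\psi\|_s^s$. Below, $o(\cdot)$ refers to $\Theta\to0$. Since $s<2$, we have $\|v\|_s=o(e^{1/2})$ and $\|\psi\|_s\le Ce^{1/2}$.

Use Taylor's formula where $|\psi|\le\tau$, and use $|1+z|^s\ge1+s\Re z+c_\tau|z|^s$ for $|z|>\tau$. This gives
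\[
\|1+\psi\|_s^2-1\ge(1-C\tau)\mathcal Q_s(u)+c_\tau\|v\|_s^s\ge c'_\tau e .
\]
On the other side, $\E\,T\psi=0$ and $\|T\psi\|_r\le Ce^{1/2}$. The remainder in the second order expansion of $|1+z|^r$ is $O(|z|^{\min(r,3)}+|z|^r)$, so
\[
\|1+T\psi\|_r^2-1\le\mathcal Q_r(T\psi)+o(e).
\]
Let $\Pi$ project real and imaginary parts onto the respective spaces in \eqref{orth}. Then $\psi=(u-\Pi u)+(v-\Pi v)$. Gaussian hypercontractivity gives $\|P\|_r\le(r-1)\|P\|_2$ for real polynomials of degree at most $2$. By duality $\|\Pi v\|_2\le C\|v\|_s$, and hence $\|T(v-\Pi v)\|_2=o(e^{1/2})$. Applying \eqref{gap} to $u-\Pi u$ yields $\mathcal Q_r(T\psi)\le(s-1)^2\mathcal Q_s(u)+o(e)$. Since $s-1<1$, we obtain \eqref{goal} by choosing first $\tau$ and then $\Theta_0$ small.
\end{proof}

The next lemma is the commutative form of the monotonicity in \cite{QX}. We include the proof.

\begin{lemma}\label{mono}
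Let $0\ne g\in C_c(\R^d)$ and $g_{t,y}=g\exp\big((y\cdot x-\frac t2|x|^2)/s\big)$. Then $u(t,y)=\|\widehat{g_{t,y}}\|_r^s$ satisfies $(\partial_t+\frac12\Delta_y)u\ge0$.
\end{lemma}

\begin{proof}
The function $\Omega=\|\cdot\|_r^s$ is $C^2$ on $L^r\setminus\{0\}$. Take its derivatives at $\phi=\widehat{g_{t,y}}$, and let $Z_j$ and $Y_j$ be the transforms of $x_jg_{t,y}$ and $x_j^2g_{t,y}$. Then
\[
2s^2\big(\partial_t+\tfrac12\Delta_y\big)u=\sum_j\big(D^2\Omega[Z_j,Z_j]-(s-1)D\Omega[Y_j]\big).
\]
Invariance under modulation of $g$ gives $D\Omega[Y_j]=D^2\Omega[iZ_j,iZ_j]$. Write $Z_j/\phi=a+ib$, and let $\E$ refer to the probability density proportional to $|\phi|^r$. Then
\[
D^2\Omega[Z_j,Z_j]=s\,\Omega\big((r-1)\E a^2+\E b^2-(r-s)(\E a)^2\big).
\]
The $j$th summand therefore equals $s(r-s)\,\Omega\big(\operatorname{Var}a+(s-1)(\E b)^2\big)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HYstab}]
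By density and Lemma \ref{local}, it suffices to prove $\delta(g)\ge c\,\Theta_0$ when $g\in C_c$, $\|g\|_s=1$ and $\Theta(g)>\Theta_0$. Let $W_t$ be Brownian motion in $\R^d$. Put $M_t=\|g_{t,W_t}\|_s^s$ and $g_t=M_t^{-1/s}g_{t,W_t}$. The process $M_t$ is an average of exponential martingales, so it is a martingale. By Lemma \ref{mono} and It\^o's formula,
\[
M_t\,\delta(g_t)=M_t-\mathbf C^{-s}u(t,W_t)
\]
is a local supermartingale. It is nonnegative by \eqref{HY}, so it is a supermartingale.

Let $\tau$ be the first time at which $\Theta(g_t)=\Theta_0$. Optional stopping and Lemma \ref{local} give, for every $t$,
\[
\delta(g)\ge c\,\Theta_0\,\E[M_t;\ \tau\le t]\ge c\,\Theta_0\,\E[M_t;\ \Theta(g_t)\le\Theta_0].
\]
Under the probability measure with density $M_t$, the vector $W_t$ has the law of $tX+\sqrt tX'$, where $X$ has density $|g|^s$ and $X'$ is an independent standard Gaussian. In these terms $g_t$ is a multiple of
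\[
g(x)\exp\big(-t|x-X-X'/\sqrt t|^2/2s\big).
\]
Since $g$ is continuous and $g(X)\ne0$ almost surely, $\Theta$ of this normalized function tends to $0$ as $t\to\infty$. So the last expectation tends to $1$.
\end{proof}

\section{The function $\widehat{1_\B}$ and its powers.}\label{secball}

In \S\S\ref{secball}--\ref{sectaylor}, $q$ exceeds a sufficiently large absolute constant. The constants $c,C$ and those implicit in $\lesssim$ and $O(\cdot)$ are absolute. The symbol $o(\cdot)$ refers to $q\to\infty$, uniformly in all other parameters, including $d$.

Put $\nu=d/2$, $N=\nu+1$ and $t=|\xi|$. For $\alpha\ge-\frac12$ let
\[
S_\alpha(t)=\Gamma(\alpha+1)(2/t)^\alpha J_\alpha(t)=\prod_i\big(1-t^2/j_{\alpha,i}^2\big).
\]
Then $S:=S_\nu$ equals $|\B|^{-1}\widehat{1_\B}$, and $S_{\nu-1}$ is the transform of the uniform probability measure $\sigma$ on the unit sphere. We use the standard facts
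\[
S_\alpha'=-\frac{t\,S_{\alpha+1}}{2(\alpha+1)},\qquad \sum_ij_{\alpha,i}^{-2}=\frac1{4(\alpha+1)},\qquad j_{\alpha,1}\ge\alpha+1;
\]
see \cite{DLMF}, and \cite{lorch} for the last one. For $0\le t\le(\alpha+1)/2$ they give
\begin{equation}\label{ratio}
1\le\frac{S_{\alpha+1}(t)}{S_\alpha(t)}=-4(\alpha+1)\frac{d\log S_\alpha}{d(t^2)}\le\Big(1-\frac{t^2}{(\alpha+1)^2}\Big)^{-1}\le\frac43 .
\end{equation}
They also give $|S(t)|=d\,|S_{\nu-1}'(t)|/t\le d/t$.

\begin{lemma}\label{env}
Let $0\le\tau\le N/4$. For real $t\ge\tau$ we have $|S(t)|\le S(\tau)\le e^{-\tau^2/4N}$. For complex $t$ with $|\Re t|\ge\tau$ we have $|S(t)|\le\exp(|\Im t|-\tau^2/8N)$.
\end{lemma}

\begin{proof}
By \eqref{ratio}, $S$ decreases on $[0,N/2]$, and $e^{-t^2/3N}\le S(t)\le e^{-t^2/4N}$ there. The equation $S''+\frac{d+1}tS'+S=0$ shows that $S^2+S'^2$ is nonincreasing. At $t=N/2$ we have $|S'/S|\le\frac13$. Since $N\ge\frac32$, it follows that for $t\ge N/2$,
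\[
S(t)^2\le\tfrac{10}9e^{-N/8}\le e^{-N/20}\le S(N/4)^2 .
\]
For the second claim, apply the Poisson inequality to $e^{it}S(t)$, which is bounded by $1$ in the upper half-plane. The set $\{x\in\R:|x|\ge\tau\}$ has harmonic measure at least $\frac12$ at any point with $|\Re t|\ge\tau$.
\end{proof}

Let $\mu$ be the probability measure on $\R^d$ with density proportional to $|S|^q$. We write $\E_\mu$ for its expectation and $\|\cdot\|_{\mu,a}$ for the norm of $L^a(\mu)$. Set
\[
\kappa=q^{-1}(\log q)^2,\qquad t_0=N\sqrt\kappa .
\]

\begin{lemma}\label{tail}
For $0\le a\le4$ we have $\E_\mu[t^aS^{-2};\ t>t_0]\le q^{-100}$. Moreover, $\E_\mu[t^2;\ t\le t_0]=(2+o(1))Nd/q$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\int S^2\,d\xi=(2\pi)^d/|\B|\le(4\pi N)^\nu$. Integrating over $t\le N/\sqrt q$ gives $\int|S|^q\,d\xi\ge e^{-N}(N/q)^\nu$. For $t>t_0$, Lemma \ref{env} and $|S|\le\min(1,d/t)$ give
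\[
t^a|S|^{q-2}\le d^4e^{-(q-8)\kappa N/4}S^2 .
\]
So the first expectation is at most $d^4e^N(4\pi q)^\nu e^{-N(\log q)^2/5}\le q^{-100}$. Next, the identity $\int\operatorname{div}(\xi|S|^q)\,d\xi=0$ says that $q\,\E_\mu[t^2S_{\nu+1}/S]=2Nd$. The second claim follows from this, the first claim, and \eqref{ratio}.
\end{proof}

Fix an odd integer $n$ with $r:=q/n\in[6,7]$. Let $s=r'$ and $g_0=1_\B^{*n}$. Note that $|\widehat{g_0}|^r$ is proportional to the density of $\mu$.

\begin{lemma}\label{clt}
There is a positive radial Gaussian $\gamma$ with $\|g_0-\gamma\|_s\le Cq^{-1}\|\gamma\|_s$. Moreover, $\|\widehat{g_0}\|_r\ge(1-Cq^{-2})\,\mathbf C\|g_0\|_s$.
\end{lemma}

\begin{proof}
We will choose $\gamma$ so that $\psi=g_0/\gamma-1$ has norm $O(1/q)$ in $L^2$ of the probability measure proportional to $\gamma^s\,dx$. This implies the first claim. It implies the second as well, because
\[
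\|1+\psi\|_s\le\|1+\psi\|_2\le(1+Cq^{-2})|1+\E\psi|\le(1+Cq^{-2})\|1+T\psi\|_r ,
\]
and \eqref{mehler} applies after a dilation.

After dilating $g_0$ and multiplying it by a constant, we have $\widehat{g_0}(\zeta)=\Sigma(\zeta\cdot\zeta)^n$, where
\[
\Sigma(y)=S(2\sqrt{Ny})=\prod_i(1-y/y_i),\qquad \sum_iy_i^{-1}=1,\qquad y_i\ge N/4 .
\]
On the disc $|y|\le N/8$ write $\Sigma=e^{-\Psi}$. There $|\Psi''|\le16/N$. Also $\Psi'(0)=1$, and $\Psi$ is convex on the real diameter. Choose $y_0\in(0,\nu/q]$ with $y_0\Psi'(y_0)=\nu/q$. Put $V=n\Psi'(y_0)\in[n,2n]$, and define $\gamma$ by
\[
\widehat\gamma(\zeta)=\exp\big(-n\Psi(y_0)-V(\zeta\cdot\zeta-y_0)\big).
\]
By convexity, $\widehat\gamma(0)\ge1$.

The weight $\gamma^{s-2}$ is a multiple of $\int e^{2\eta\cdot x-A|\eta|^2}d\eta$, where $A=4V/(2-s)$. Applying Plancherel's theorem for each $\eta$, we get
\[
\frac{\int|g_0-\gamma|^2\gamma^{s-2}}{\int\gamma^s}=\E|M-1|^2,\qquad M=\frac{\widehat{g_0}}{\widehat\gamma}(\zeta+i\eta).
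\]
Here $(\zeta,\eta)\in\R^{2d}$ has probability density proportional to $|\widehat\gamma(\zeta+i\eta)|^2e^{-A|\eta|^2}$. Thus the coordinates of $\zeta$ and $\eta$ are independent centered Gaussians, with variances $1/4V$ and $(2-s)/4Vs$ respectively. The variable $y=(\zeta+i\eta)\cdot(\zeta+i\eta)$ has mean $\nu/Vr=y_0$. By Bernstein's inequality, $z=q|y-y_0|/\sqrt N$ satisfies
\[
\mathbb P(z>\lambda)\le C\exp\big(-c\min(\lambda^2,\lambda\sqrt N)\big).
\]

Let $\mathcal A=\{|\zeta|^2+|\eta|^2\le\eps N\}$, where $\eps$ is a small absolute constant. On $\mathcal A$ we have $z\le2\eps q\sqrt N$, and by Taylor's formula
\[
|\log M|\le 8n|y-y_0|^2/N\le2z^2/q\le4\eps\min(z^2,z\sqrt N).
\]
Hence $\E[|M-1|^2;\mathcal A]\le4q^{-2}\,\E\big[z^4e^{8\eps\min(z^2,z\sqrt N)}\big]\le Cq^{-2}$.

It remains to treat $\mathcal A^c$, which has probability at most $e^{-cqN}$. We have
\[
\E[|M|^2;\mathcal A^c]\le q^{CN}\iint_{\mathcal A^c}|\Sigma(y)|^{2n}e^{-A|\eta|^2}\,d\zeta\,d\eta .
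\]
Since $\Sigma(\zeta\cdot\zeta)$ is the transform of the uniform density on a ball,
\[
|\Sigma(y)|\le\Sigma(-|\eta|^2)\le e^{|\eta|^2},\qquad \int|\Sigma(y)|^2\,d\zeta\le C^N\Sigma(-4|\eta|^2)\le C^Ne^{4|\eta|^2}.
\]
Let $\eps'=(\eps/32)^2$. As $A\ge4n$, the region $|\eta|^2\ge\eps'N$ contributes at most $q^{CN}e^{-cnN}$. On the rest of $\mathcal A^c$, the number $2\sqrt{Ny}$ has real part of size at least $\sqrt\eps N$ and imaginary part of size at most $2\sqrt{\eps'}N$. There Lemma \ref{env} gives $|\Sigma(y)|\le e^{-\eps N/16}$, so this region also contributes at most $q^{CN}e^{-cnN}$. Both contributions are $O(q^{-2})$.
\end{proof}

\section{Structure of near-extremizers for large $q$.}\label{secnear}

Let $dm=dx/|\B|$. Call $f:\R^d\to\C$ \emph{admissible} if $|f|\le1$ and $\int|f|\,dm\le1$. A \emph{symmetry} is a map $f\mapsto e^{iL}f\circ\phi$, where $L\in\mathfrak L$ and $\phi$ is affine and measure preserving. For admissible $f$ define
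\[
H=\frac{\widehat f}{\widehat{1_\B}}-1,\qquad \Phi(f)=\frac{\|\widehat f\|_q^q}{\|\widehat{1_\B}\|_q^q}=\E_\mu|1+H|^q,\qquad \D(f)=-q\Re\E_\mu H .
\]
The functional $\Phi$ is invariant under symmetries. The first order deficit $\D$ is not, and it will measure the distance from $f$ to $1_\B$.

Let $w^*$ denote the symmetric decreasing rearrangement of $|w|$. If $f_1,\dots,f_n$ are admissible and $w\ge0$, then
\begin{equation}\label{BLL}
\int|f_1*\dots*f_n|\,w\le\int(f_1^**\dots*f_n^*)\,w^*\le\int g_0\,w^* .
\end{equation}
The first inequality is that of Brascamp, Lieb and Luttinger \cite{BLL}. The second holds because each $f_i^*$ is integrated against a symmetric decreasing function, and so may be replaced by $1_\B$. In particular, $\|f_1*\dots*f_n\|_s\le\|g_0\|_s$.

Applying \eqref{HY} to $f^{*n}$ and using Lemma \ref{clt}, we get $\Phi(f)\le1+Cq^{-2}$ for every admissible $f$. By dilation, it follows that
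\begin{equation}\label{apriori}
\big\|\widehat h/\widehat{1_\B}\big\|_{\mu,q}\lesssim\Big(\int|h|\,dm\Big)^{1-1/q}\qquad\text{whenever }|h|\le2 .
\end{equation}

\begin{proposition}\label{near}
There is an absolute constant $C_0$ with the following property. If $f$ is admissible and $\Phi(f)\ge1-q^{-2}$, then $\D(f)\le C_0q^{-2}$ after a symmetry is applied to $f$.
\end{proposition}

\begin{proof}
Let $\tilde f(x)=\overline{f(-x)}$. For odd $j$ with $1\le j\le n$, let $g_j$ be the convolution of $\frac{n+j}2$ copies of $f$ and $\frac{n-j}2$ copies of $\tilde f$. Divide $g_0$ and all the $g_j$ by $\|g_0\|_s$. Since $|\widehat{g_j}|$ does not depend on $j\ge1$, Lemma \ref{clt} and \eqref{BLL} give
\[
(1-Cq^{-2})\,\mathbf C\le\|\widehat{g_j}\|_r\le\mathbf C\|g_j\|_s\le\mathbf C .
\]
By Theorem \ref{HYstab}, there are $G_j\in\mathfrak G$ with $\|g_j-G_j\|_s\lesssim1/q$.

\emph{Step 1: the modulus of $\widehat f$.} By \eqref{BLL}, $\|g_1\|_s^s\le\int g_0(g_1^*)^{s-1}$. Hence \eqref{uc} gives $\|g_0-g_1^*\|_s\lesssim1/q$. Rearrangement is a contraction in $L^s$, so $\|g_0-G_1^*\|_s\lesssim1/q$. A symmetry applied to $f$ acts on $g_1$ in the same way, so we may assume that $G_1=G_1^*$. Then $\|g_1-g_0\|_s\lesssim1/q$.

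Write $1+H=(1+Z)^{1/n}\chi$ with $Z\ge-1$ and $|\chi|=1$. Since $n$ and $j$ are odd, $\widehat{g_j}/\widehat{g_0}=(1+Z)\chi^j$. By \eqref{HY}, $\|(1+Z)\chi-1\|_{\mu,r}\lesssim1/q$. Therefore
\begin{equation}\label{Z}
\|Z\|_{\mu,r}+\|\chi-1\|_{\mu,r}\lesssim1/q .
\end{equation}
Furthermore,
\[
1-q^{-2}\le\E_\mu(1+Z)^r\le1+r\,\E_\mu Z+C\,\E_\mu(Z^2+|Z|^r),
\]
so $\E_\mu Z\ge-Cq^{-2}$.

\emph{Step 2: the phase of $\widehat f$.} Fix an odd $j\in[\sqrt q,\sqrt q+2]$, and write $\widehat{G_j}=|\widehat{G_j}|e^{i\ell}$ with $\ell\in\mathfrak L$. We have
\[
\big\|\widehat{g_j}-|\widehat{g_j}|e^{i\ell}\big\|_r\le2\|\widehat{g_j}-\widehat{G_j}\|_r\lesssim q^{-1}\|\widehat{g_0}\|_r .
\]
By Lemma \ref{tail}, $\mu(S<0)\le q^{-100}$. Together with \eqref{Z}, this gives
\begin{equation}\label{chij}
\|\chi^j-e^{i\ell}\|_{\mu,r}\lesssim1/q .
\end{equation}
Since $|\chi^j-1|\le j|\chi-1|$, it follows that $\|e^{i\ell}-1\|_{\mu,r}\lesssim q^{-1/2}$.

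Let $\mu_0$ be the Gaussian probability measure with density proportional to $\widehat\gamma^{\,r}$, with $\gamma$ from Lemma \ref{clt}. By that lemma and \eqref{HY}, the $L^r(\mu)$ and $L^r(\mu_0)$ norms of a function bounded by $2$ differ by $O(1/q)$. So if $\varsigma^2$ is the variance of $\ell$ under $\mu_0$, then
\[
1-e^{-\varsigma^2/2}\cos\ell(0)=\tfrac12\int|e^{i\ell}-1|^2\,d\mu_0\lesssim1/q .
\]
After subtracting a multiple of $2\pi$ from $\ell$, we therefore have $\|\ell\|_{L^r(\mu_0)}\lesssim q^{-1/2}$. Hence $\|\min(|\ell|,2)\|_{\mu,r}\lesssim q^{-1/2}$. Since $r\ge6$, Chebyshev's inequality and \eqref{Z} show that
\[
\mathcal O=\{|Z|>\tfrac12\}\cup\{|\ell|>1\}\cup\{|\arg\chi|>1/j\}
\]
has $\mu(\mathcal O)\lesssim q^{-3}$.

\emph{Step 3: conclusion.} Apply the symmetry that multiplies $\widehat f$ by $e^{-i\ell/j}$. Outside $\mathcal O$ we have $|j\arg\chi-\ell|\le2$, so the new function $1+H$ has argument $O(|\chi^j-e^{i\ell}|/j)$ there. On $\mathcal O$ we use $|1+H|\le1+Z/n$. Thus, everywhere,
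\[
\Re H\ge\frac Zn-C\Big(\frac{Z^2}n+\frac{|\chi^j-e^{i\ell}|^2}{j^2}+1_{\mathcal O}\Big).
\]
By Step 1 and \eqref{chij}, $\Re\E_\mu H\ge-Cq^{-3}$.
\end{proof}

\section{A Taylor expansion about $1_\B$, uniform in the dimension.}\label{sectaylor}

Write $x=\rho\theta$ with $|\theta|=1$, and put $v=\rho^d$, so that $dm=dv\,d\sigma(\theta)$. In this section, integrals and norms of functions of $x$ are taken with respect to $m$. Set
\[
U=\log q,\qquad \Nn=\{v\le U\},\qquad w=\nu|1-\rho^2|,\qquad W=e^{3\kappa w}.
\]
We write $A\lessapprox B$ for $A\le C(\log q)^CB$. The weight $w=\nu|1-v^{1/\nu}|$ is monotone in $\nu\ge\frac12$, so it lies between $\frac12|1-v^2|$ and $|\log v|$. Consequently
\begin{equation}\label{w}
w\gtrsim\min(|1-v|,1),\qquad \int_{\Nn}(1+w)^2W^4\lessapprox1 .
\end{equation}
Let $R_l(t,\rho)=S_{\nu+l-1}(t\rho)/S(t)$. For $t\le t_0$, $x\in\Nn$ and $l\ge0$, inequality \eqref{ratio} gives
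\begin{equation}\label{R}
W^{-1}\le\frac{R_l(t,\rho)}{R_l(t,1)}\le W,\qquad R_l(t,1)=e^{O((l+1)\kappa)} .
\end{equation}

\subsection{The function $K$ and the first order term.}
Let $K(x)=\E_\mu[e^{-ix\cdot\xi}/S]=\E_\mu R_0(t,\rho)$. Up to normalization, this is the function $K_q$ of \cite{c2,mal}. With $h=f-1_\B$, we have $\E_\mu H=\int hK$. Let $\lambda$ be the value of $K$ on the unit sphere.

\begin{lemma}\label{K}
On $\Nn$, the function $K$ is radially decreasing, $K\ge\frac12$, and $|K-\lambda|\ge w/2q$. Off $\Nn$, we have $|K|\le\lambda-(\log U)/3q$.
\end{lemma}

\begin{proof}
We have $-\partial_\rho K=\frac\rho d\,\E_\mu[t^2R_1(t,\rho)]$. For $t\le t_0$ and $x\in\Nn$, we have $R_1\ge1$ if $\rho\le1$, and $R_1\ge1-o(1)$ otherwise. By Lemma \ref{tail}, $-\partial_\rho K\ge N\rho/q$ on $\Nn$. At $\rho_U=U^{1/d}$, \eqref{R} and Lemma \ref{tail} give $K=1+o(1)$. The claims on $\Nn$ follow.

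Let $K_0$ be the part of $K$ coming from $t\le t_0$, so that $|K-K_0|\le q^{-100}$. The function $S^{q-1}1_{t\le t_0}$ is positive and decreasing on $[0,t_0]$, so it is a superposition of indicator functions of balls. Thus $K_0(\rho)=\int_{[0,t_0]}S(a\rho)\,d\pi(a)$ for a positive measure $\pi$. Since $t_0\rho_U\le N/4$, Lemma \ref{env} gives $|K_0(\rho)|\le K_0(\rho_U)$ for $\rho\ge\rho_U$. Finally, $w\ge\log U$ at $\rho_U$.
\end{proof}

For admissible $f$ and $\D=\D(f)$ we have the identity
\[
\frac{\D}q=\int(1_\B-|f|)(K-\lambda)+\int(|f|-\Re f)K+\lambda\Big(1-\int|f|\Big).
\]
Off $\Nn$, the first two integrands add up to at least $(\lambda-|K|)|f|$. So Lemma \ref{K} gives
\begin{equation}\label{first}
\D\gtrsim\int_{\Nn}w\,\big||f|-1_\B\big|+q\int_{\Nn}(|f|-\Re f)+q\Big(1-\int|f|\Big)+\log U\int_{\Nn^c}|f| .
\end{equation}
Split $h$ into a support part, a phase part and a distant part:
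\[
h_1=(|f|-1_\B)1_{\Nn},\qquad h_2=(f-|f|)1_{\Nn},\qquad h_3=f1_{\Nn^c}.
\]
Since $|h_2|^2\le2(|f|-\Re f)$, inequality \eqref{first} yields
\begin{equation}\label{pieces}
\int w|h_1|\lesssim\D,\qquad \|h_2\|_2^2+\|\Re h_2\|_1\lesssim\frac{\D}q,\qquad \|h_3\|_1+\Big|\int h_1\Big|\lesssim\frac{\D}{\log U}.
\end{equation}
Next, $w\ge\frac12(1-v)$ and $|h_1|\le1$ on $\B$. Hence
\begin{equation}\label{L1}
\big\||f|-1_\B\big\|_1\le2\int_\B(1-|f|)\lesssim\D^{1/2},\qquad\text{and}\qquad \|h\|_1\lesssim\D^{1/2}\ \text{ if }\D\le1 .
\end{equation}

\subsection{The second order term.}

\begin{lemma}\label{L2}
Suppose that $f$ is admissible, that $\D=\D(f)\le C_0q^{-2}$, and that no symmetry decreases $\D(f)$. Then $\|H\|_{\mu,2}=o(\eps)$, where $\eps=\D^{1/2}/q$.
\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{pieces}, the contribution of $h_3$ to $H$ has norm $\lesssim(\D/\log U)^{1-1/q}=o(\eps)$. By Lemma \ref{tail} and \eqref{L1}, $\|H1_{t>t_0}\|_{\mu,2}\le q^{-50}\|h\|_1=o(\eps)$.

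\emph{Step 1: approximation by a polynomial.} Fix $t\le t_0$ and write $\xi=t\omega$. Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$; only $l=0,1$ occur when $d=1$. For $k$ supported in $\Nn$, the expansion of a plane wave in spherical harmonics gives
\[
\frac{\widehat k}{\widehat{1_\B}}(t\omega)=\sum_{l\ge0}(-i)^l\int_0^Ua_l\,\rho^lR_l(t,\rho)\,\big(\Pi_lk(\rho\,\cdot)\big)(\omega)\,dv ,
\]
where
\[
a_l=\frac{(t/2)^l}{\nu(\nu+1)\cdots(\nu+l-1)}\le(2\sqrt\kappa)^l .
\]
Replacing $R_l$ by $1$ for $l\le2$ and by $0$ for $l\ge3$ produces a harmonic polynomial $P_k(\xi)$ of degree at most $2$. The error has multipliers $\beta_l(\rho)=a_l\rho^l(R_l(t,\rho)-1_{l\le2})$. Use \eqref{R}, $\rho\le U$ and $|\rho-1|\le2w$. Uniformly in $l\ge1$, we find
\[
|\beta_l(1)|\lessapprox q^{-3/2},\qquad |\beta_l(\rho)-\beta_l(1)|\lessapprox q^{-3/2}wW .
\]
The same bounds hold for $l=0$ with $q^{-1}$ in place of $q^{-3/2}$.

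We estimate the error in $L^2(d\sigma(\omega))$, using orthogonality in $l$, Minkowski's inequality in $v$, \eqref{w} and \eqref{pieces}. For $k=h_2$ it is
\[
\lessapprox q^{-1}\int_0^U(1+w)W\|h_2(\rho\,\cdot)\|_{L^2(\sigma)}\,dv\lessapprox q^{-1}\|h_2\|_2\lesssim q^{-1/2}\eps .
\]
For $k=h_1$, note that $|h_1|\le1$ and \eqref{w} imply $\big(\int|h_1|\,dv\big)^2\lessapprox\int w|h_1|\,dv$ on each ray. So the terms with $l\ge1$ contribute
\[
\lessapprox q^{-3/2}\Big(\Big\|\int_0^U|h_1|\,dv\Big\|_{L^2(\sigma)}+\int_0^UwW\|h_1(\rho\,\cdot)\|_{L^2(\sigma)}\,dv\Big)\lessapprox q^{-3/2}\D^{1/2}=q^{-1/2}\eps .
\]
By H\"older's inequality, the term with $l=0$ contributes
\[
\lessapprox q^{-1}\Big(\Big|\int h_1\Big|+\int wW|h_1|\Big)\lessapprox q^{-1}\D^{3/4}\lesssim q^{-1/2}\eps .
\]

Two parts of $P_{h_1+h_2}$ are also negligible. The real part of its constant term is $O(\D/\log U)=o(\eps)$, by \eqref{pieces}. The quadratic part of $P_{h_2}$ has norm $\lessapprox q^{-1}\|h_2\|_2\lesssim q^{-1/2}\eps$. Since $h_1$ is real, we conclude that
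\begin{equation}\label{P}
\|(H-P)1_{t\le t_0}\|_{\mu,2}=o(\eps),\qquad P=i\ell(\xi)+b\cdot\xi+\xi\cdot A\xi ,
\end{equation}
for some $\ell\in\mathfrak L$, some $b\in\R^d$, and some real symmetric traceless matrix $A$.

\emph{Step 2: minimality.} For any data $(\ell,b,A)$ of this type, consider
\[
\tau\mapsto\Re\int e^{i\tau\ell(\xi)}\,\widehat f(\xi)\,\big(S|S|^{q-2}\big)(e^{\tau A}\xi+\tau b)\,d\xi .
\]
By hypothesis, this function is maximal at $\tau=0$. By H\"older's inequality, the same is true with $1_\B$ in place of $f$. Differentiate both functions, varying $\ell$, $b$ and $A$ separately, and use $\nabla S=-\xi S_{\nu+1}/2N$. We obtain
\[
\Re\E_\mu[H\overline X]=0,\qquad X=i\ell(\xi)+\frac{S_{\nu+1}}S\,(b\cdot\xi+\xi\cdot A\xi).
\]
Hence $\|H\|_{\mu,2}\le\|H-X\|_{\mu,2}$.

Now take the data from \eqref{P}, and let $\Xi=\|P1_{t\le t_0}\|_{\mu,2}$. By \eqref{ratio}, $\|(P-X)1_{t\le t_0}\|_{\mu,2}\lesssim\kappa\,\Xi$. Spherical harmonics of different degrees are orthogonal, and Lemma \ref{tail} gives $\E_\mu[t^{2l};\,t\le t_0]\gtrsim q^{-2}$ for $l\le2$. So the tail bound of that lemma gives $\|X1_{t>t_0}\|_{\mu,2}=o(1)\,\Xi$. Therefore
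\[
\|H\|_{\mu,2}\le o(\eps)+o(1)\,\Xi,\qquad \Xi\le\|H\|_{\mu,2}+o(\eps),
\]
which proves the lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}.}

\begin{proposition}\label{final}
If $f$ is admissible and $\Phi(f)\ge1-q^{-2}$, then after a symmetry $\Phi(f)\le1-\frac12\D(f)$.
\end{proposition}

\begin{proof}
We have $\D(f)=q(1-\Re\int fK)$. Since $f,K\in L^2$, the integral tends to $0$ as the symmetry applied to $f$ leaves compact subsets of the symmetry group. By Proposition \ref{near}, $\D$ therefore attains its minimum over the orbit of $f$, and this minimum is at most $C_0q^{-2}$. We may assume that it is attained at $f$. Taylor's formula gives
\[
\Phi(f)\le1-\D+q^2\,\E_\mu\big[|H|^2(1+|H|)^{q-2}\big].
\]
By \eqref{apriori} and \eqref{L1}, $\beta:=\|H\|_{\mu,q}\lesssim\D^{(1-1/q)/2}$. In particular, $\beta\le C_1/q$ with $C_1$ absolute. Put $x_0=2C_1/q$.

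By Lemma \ref{L2}, the set $\{|H|\le x_0\}$ contributes at most $e^{2C_1}\|H\|_{\mu,2}^2=o(\D/q^2)$ to the expectation. On its complement,
\[
|H|^2(1+|H|)^{q-2}\le e^{2C_1}x_0^2\,(|H|/x_0)^q .
\]
So the complement contributes at most
\[
e^{2C_1}x_0^2\,2^{4-q}(\beta/x_0)^4\lesssim2^{-q}q^2\D=o(\D/q^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dilate so that $|E|=|\B|$. Then $\varphi=fe^{ig}1_E$ is admissible, and the bracket in \eqref{stab} becomes
\[
\mathcal R=\int_E(1-f)\,dm+\inf_{L\in\mathfrak L}\int_E|e^{ig}-e^{iL}|^2\,dm+\dist(E,\mathfrak E)^2 .
\]
This quantity is invariant under symmetries and is at most $9$. If $\Phi(\varphi)<1-q^{-2}$, then $\Phi(\varphi)<1-\mathcal R/9q^2$.

Otherwise, apply Proposition \ref{final} and put $\D=\D(\varphi)$. By \eqref{first} and \eqref{L1},
\begin{gather*}
\int_E(1-f)=1-\int|\varphi|\lesssim\D,\qquad m(E\Delta\B)\le2\int_\B(1-|\varphi|)\lesssim\D^{1/2},\\
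\frac12\int_E|e^{ig}-1|^2\le\int(|\varphi|-\Re\varphi)+2\int_E(1-f)\lesssim\D .
\end{gather*}
Hence $\Phi(\varphi)\le1-\frac12\D\le1-c\,\mathcal R$.

In both cases $\Phi(\varphi)\le1$, so $\mathbf B_{q,d}$ is attained by $1_\B$ and \eqref{stab} holds. If $\Phi(\varphi)=1$, then $\D=0$, so $\varphi=1_\B$ and $|E\Delta\B|=0$ after a symmetry. The converse follows from the invariance of $\Phi$.
\end{proof}

\section{Failure for $q$ near $2$.}\label{secfail}

In this section $d\ge2$ and $q$ are fixed as in Theorem \ref{fail}, and constants may depend on them. The hypothesis on $q$ says that
\[
a:=\tfrac12(q-2)(d+1)\in(0,1).
\]
Let $Y$ be a real spherical harmonic of even degree $l\ge2$ with $\int Y^2\,d\sigma=1$, and let
\[
E_\eps=\{\rho\theta:\rho^d\le1+\eps Y(\theta)\},\qquad F_\eps=|\B|^{-1}\widehat{1_{E_\eps}},\qquad I(\eps)=\int|F_\eps|^q\,d\xi .
\]
Then $|E_\eps|=|\B|$. For small $\eps$, the set $E_\eps$ is a smooth symmetric convex body with positive curvature.

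\begin{lemma}\label{second}
The function $I$ is $C^2$ near $0$, with $I'(0)=0$. Its second derivative $I''(0)$ is a positive multiple of the absolutely convergent integral
\[
\Lambda_l=\int_0^\infty|S(t)|^{q-2}\big(J_{\nu+l-1}(t)^2-J_{\nu+1}(t)^2\big)\,t\,dt .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth compactly supported function on $[0,\infty)$ that equals $1$ near $0$. Put $I_R(\eps)=\int\chi(|\xi|/R)|F_\eps|^q\,d\xi$.

Let $h_\eps$ be the support function of $E_\eps$. The divergence theorem and stationary phase with parameters \cite[\S7.7]{horm} give, for $t\ge1$,
\[
F_\eps(t\omega)=\Re\big(e^{ith_\eps(\omega)}A(t,\omega,\eps)\big),\qquad |\partial_t^j\partial_\eps^kA|\le C_{j,k,Y}\,t^{-j-(d+1)/2}.
\]
Rescaling each ray removes $\eps$ from the phase. That is, $G=F_\eps(t\omega/h_\eps(\omega))$ and its first two $\eps$-derivatives are $O((1+t)^{-(d+1)/2})$. Up to a constant factor,
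\[
I_R(\eps)=\iint\chi\big(t/Rh_\eps(\omega)\big)\,h_\eps(\omega)^{-d}\,|G|^q\,t^{d-1}\,dt\,d\sigma(\omega).
\]
Since $q>2$ and $q(d+1)/2>d$, dominated convergence shows that $I$ is $C^2$. It also shows that $I_R^{(k)}(0)\to I^{(k)}(0)$ as $R\to\infty$, for $k\le2$.

Now differentiate $F_\eps(\xi)=\int\!\int_0^{1+\eps Y(\theta)}e^{-i\rho\theta\cdot\xi}\,dv\,d\sigma(\theta)$ at $\eps=0$. With $c_\nu=2^{\nu-1}\Gamma(\nu)$, we get
\[
\partial_\eps F=\pm c_\nu t^{1-\nu}J_{\nu+l-1}(t)Y(\omega),\qquad
S\int\partial_\eps^2F\,d\sigma(\omega)=-\frac{t^2S^2}{d^2}=-\big(c_\nu t^{1-\nu}J_\nu(t)\big)^2 .
\]
Thus $I_R'(0)=0$, and
\[
I_R''(0)=c\int_0^\infty\chi(t/R)\,|S|^{q-2}\big((q-1)J_{\nu+l-1}^2-J_\nu^2\big)\,t\,dt
\]
with $c>0$ independent of $R$.

By Bessel's equation, $|S|^{q-2}\big((q-1)J_{\nu+1}^2-J_\nu^2\big)t$ is a multiple of $\big(t^{d+1}(|S|^q)'\big)'$. After two integrations by parts, its integral against $\chi(t/R)$ is $O(R^{d-q(d+1)/2})$, which tends to $0$. Subtracting it leaves $q-1$ times the integrand of $\Lambda_l$. Since $l$ is even, that integrand is $O(t^{-1-a})$ at infinity.
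\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
By Lemma \ref{second}, it suffices to show that $\Lambda_l>0$ for some even $l$. Fix $\delta>0$. We have $|S|^{q-2}J_{\nu+1}^2\,t\le Ct^{-a}$. Discarding the positive term, we see that the range $t\le\delta l^2$ contributes at least $-C(\delta l^2)^{1-a}$ to $\Lambda_l$.

For the remaining range we use Hankel's expansion with Olver's error bound \cite[\S10.17]{DLMF}. For $\alpha\ge\frac12$, $t>0$ and $k\ge1$, it states that
\[
\sqrt{\pi t/2}\,J_\alpha(t)=\Re\Big[e^{i(t-\alpha\pi/2-\pi/4)}\Big(\sum_{j<k}\frac{i^jA_j}{t^j}+r_k\Big)\Big],\qquad |r_k|\le\frac{2|A_k|}{t^k}\,e^{\alpha^2/t},
\]
where $A_j=(j!\,8^j)^{-1}\prod_{i=1}^j(4\alpha^2-(2i-1)^2)$. Take $\alpha=\nu+l-1$ and $t=l^2x$. As $l\to\infty$, the inner parenthesis tends to $e^{i/2x}$ uniformly for $x\ge\delta$. Taking $k=1$ shows that it is $1+O_\delta(1/x)$ there.

Put $\phi=t-\nu\pi/2-\pi/4$. As $l\to\infty$ through even integers, we have, uniformly for $x\ge\delta$,
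\begin{gather*}
\frac{\pi t}2\big(J_{\nu+l-1}^2-J_{\nu+1}^2\big)=\sin^2\Big(\phi+\frac1{2x}\Big)-\sin^2\phi+o(1),\\
|S|^{q-2}=c\,t^{-a}\big(|\cos\phi|^{q-2}+o(1)\big).
\end{gather*}
The left side of the first formula is also $O_\delta(1/x)$, so the tail in $x$ is uniformly integrable. The phase $\phi$ oscillates rapidly in $x$, and may therefore be averaged. Now
\[
\sin^2(\phi+\psi)-\sin^2\phi=\sin^2\psi\cos2\phi+\tfrac12\sin2\psi\sin2\phi .
\]
The average of $|\cos\phi|^{q-2}\sin2\phi$ is zero. The average of $|\cos\phi|^{q-2}\cos2\phi$ is positive, because $q>2$. We conclude that
\[
\liminf_{l\to\infty,\ l\text{ even}}l^{-2(1-a)}\Lambda_l\ge c\int_\delta^\infty x^{-a}\sin^2\Big(\frac1{2x}\Big)\,dx-C\delta^{1-a},
\]
with $c>0$ and $C$ independent of $\delta$. Since $a<1$, the right side is positive for small $\delta$. Fix a large even $l$. Then $I(\eps)>I(0)$ for all sufficiently small $\eps\ne0$.
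\end{proof}

\end{document}
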